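\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\wt}{\operatorname{wt}}

\title[Exact exponents for automatic complexity]{Exponential lower bounds and exact exponents\\ for automatic complexity modulo prime powers}
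\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\alpha(g)$ be the number of states of the minimal automaton of a sequence $g$ of $p$-adic integers modulo $p^\alpha$. Shvets proved that $\log K_\alpha(g)=O(\alpha)$ for diagonals of rational functions and asked for the true growth. We prove that $\log K_\alpha(g)\asymp\alpha$ for every diagonal and every prime, unless $g$ is the sum of a periodic sequence and a sequence tending to zero. For hypergeometric sequences with rational parameters we prove that $\alpha^{-1}\log_pK_\alpha(g)$ converges at every prime. Outside explicit degenerate cases, the limit is the abscissa of convergence of $\sum_n n^{1-s}|g(n)|_p^s$. The Catalan numbers modulo $2^\alpha$ require $(1+\sqrt3)^{\alpha+o(\alpha)}$ states, so the exponent can be transcendental. The main tool for the exact formula is an entropy theorem on the level sets of $p$-adic Weierstrass sums. It also shows that $p$ divides the numerator of only $X^{o(1)}$ of the first $X$ harmonic numbers, where the previous exponent exceeded $2/3$.
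\end{abstract}

\maketitle

\section{Introduction}

\subsection{The growth problem}
Let $p$ be a prime and $g=(g(n))_{n\ge0}$ a sequence in $\Zp$. Its \emph{sections} are the sequences $(g(p^kn+v))_{n\ge0}$ with $k\ge0$ and $0\le v<p^k$. Write $K_\alpha(g)$ for the number of distinct sections modulo $p^\alpha$. This is the size of the smallest automaton that computes $g(n)\bmod p^\alpha$ from the digits of $n$, least significant first, with leading zeros allowed. Write $V_\alpha(g)$ for the number of residues that $g$ attains modulo $p^\alpha$. Every value of $g$ is the first term of a section, so $V_\alpha(g)\le K_\alpha(g)$.

Call $g$ a \emph{diagonal} if $g(n)$ is the coefficient of $(z_1\cdots z_m)^n$ in $N/Q$, where $N,Q\in\Zp[z_1,\dots,z_m]$ and $Q(0)$ is a unit. For a diagonal, $K_\alpha(g)$ is finite \cite{DL87}. The first explicit bounds were doubly exponential in $\alpha$ \cite{RY15}. Rowland and Yassawi reduced the exponent to a polynomial in $\alpha$ \cite{RY26}, and Shvets reduced it to a linear function \cite[Theorem~1.1]{Sh26}. Shvets also found the limit
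\[
 \kappa(g)=\lim_{\alpha\to\infty}\frac{\log_pK_\alpha(g)}{\alpha}
\]
for one family of quadratic series at $p=2$, where it equals $3$. Questions~1 and~3 of \cite[\S10]{Sh26} ask whether this limit exists in general, what determines it, and for which natural classes there are sharp lower bounds.

\subsection{A lower bound for every diagonal}
Call $g$ \emph{asymptotically periodic} if it is the sum of a periodic sequence and a sequence tending to $0$ in $\Zp$.

\begin{theorem}\label{thm:general}
Let $g$ be a diagonal that is not asymptotically periodic. There is $c>0$ such that
\[
 K_\alpha(g)\ge V_\alpha(g)\ge p^{c\alpha}
\]
for all large $\alpha$. Hence $\log K_\alpha(g)\asymp\alpha$.
\end{theorem}

The hypothesis holds as soon as $g$ fails to be eventually periodic modulo one power of $p$. Nothing is assumed about the prime or the singularities of $Q$. Some hypothesis is needed, since the diagonal $p^ng(n)$ has only $O(\alpha)$ sections modulo $p^\alpha$.

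\subsection{The exact exponent for hypergeometric sequences}
Put $(a)_n=a(a+1)\cdots(a+n-1)$. In this paper a sequence is \emph{hypergeometric} if
\begin{equation}\label{eq:hyp}
 g(n)=g(0)\,z^n\prod_{i}(a_i)_n^{e_i},
\end{equation}
where $g(0),z\in\Qp^\times$, the product is finite, $a_i\in\mathbb Q\setminus\Z_{\le0}$ and $e_i\in\Z$. The Catalan numbers and all ratios of factorials $(cn)!$ have this form. Say that the $p$-integral parameters \emph{cancel} if, in each class of $p$-integral rationals modulo $\Z$, the exponents $e_i$ add up to zero. With $|\cdot|$ the $p$-adic absolute value, define
\[
 Z_g(s)=\sum_{n\ge0}(n+1)^{1-s}|g(n)|^s,\qquad s(g)=\inf\{s>0:Z_g(s)<\infty\}.
\]

\begin{theorem}\label{thm:hyp}
Let $g$ be a hypergeometric sequence with values in $\Zp$. Then $\kappa(g)$ exists and $p^{\kappa(g)}$ is algebraic.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g$ is periodic or tends to $0$, then $\kappa(g)=0$.
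\item If \textup{(a)} does not apply and the $p$-integral parameters cancel, then $\kappa(g)=1$.
\item In all other cases $\kappa(g)=s(g)$. Moreover $1<\kappa(g)<2$ and $V_\alpha(g)=p^{\alpha-o(\alpha)}$.
\end{enumerate}
\end{theorem}

\emph{Where $Z_g$ comes from.} Suppose that the digits read so far have value $v$, that $g(v)$ has valuation $c$, and that $t=\alpha-c$. Up to a bounded amount of information, the state is determined by the unit part of $g(v)$ modulo $p^t$ and by the integer $w$ formed by the last $t$ digits read, the \emph{window}. The windows that occur are roughly those with $|g(w)|\ge p^{-c}$. Thus each $w$ with $w/|g(w)|\le p^\alpha$ contributes about $w$ states, and $s(g)$ is the exponent of this sum. The difficulty is to show that enough units occur and that different windows rarely give the same state.

\begin{corollary}\label{cor:catalan}
Let $C(n)=\frac1{n+1}\binom{2n}n$. Then $K_\alpha(C)=\beta_p^{\,\alpha+o(\alpha)}$, where $\beta_2=1+\sqrt3$ and, for odd $p$, $\beta_p$ is the largest real root of
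\[
 2\beta^3-p(p+1)\beta(\beta+1)+2p^3=0 .
\]
For $p=2$ the exponent $\kappa(C)$ is transcendental. Also, for $p=2$, the proportion $V_\alpha(C)/2^\alpha$ tends to $0$, but not exponentially.
\end{corollary}

The Catalan numbers form the diagonal of $(1-y)/(1-x(1+y)^2)$. So the exponent of a diagonal need not be a rank or a number of lattice points. The last assertion answers \cite[Open question~3.5]{RY15}, which is still listed as open in \cite[\S1]{RY26}. The convergence to $0$ is elementary.

\subsection{Harmonic sums}
We tell windows apart by the logarithmic derivative of a section, which is a harmonic sum. Let $A\subset(0,1]$ be a finite nonempty set of $p$-integral rationals, let $e_a$ be a nonzero integer for each $a\in A$, and put
\begin{equation}\label{eq:H}
 \Hc(n)=\sum_{a\in A}e_a\sum_{0\le j<n}\frac1{a+j}.
\end{equation}

\begin{theorem}\label{thm:harm}
For every $\varepsilon>0$ there is $C$ such that
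\[
 \#\{0\le n\le X:\Hc(n)\in c+\Zp\}\le CX^\varepsilon\qquad(X\ge1,\ c\in\Qp).
\]
In particular, $p$ divides the numerator of $1+\frac12+\dots+\frac1n$ for at most $X^{o(1)}$ integers $n\le X$.
\end{theorem}

\subsection{Comparison with earlier work}
\emph{What is new.} We know no earlier exponential lower bound for general diagonals, and no earlier exact exponent for the Catalan numbers at any prime. The lower bound in \cite[\S7]{Sh26} rests on a finite certificate for one family. The proofs here use no computation. From \cite{Sh26} we take the upper bound in Theorem~\ref{thm:general} and Proposition~\ref{prop:shvets}. That binomial coefficients modulo $p^\alpha$ depend on windows and carries is classical; see \cite{Gr97}. We do not settle the existence of $\kappa(g)$ for all diagonals.

\emph{Harmonic numbers.} Eswarathasan and Levine conjectured that $p$ divides the numerator of only finitely many harmonic numbers \cite{EL91}, and Boyd gave a branching-process model for this \cite{Bo94}. Sanna bounded the count up to $X$ by $129p^{2/3}X^{0.765}$ \cite{Sa16}. Wu and Chen obtained $3X^{2/3+1/(25\log p)}$ \cite{WC17}; see the account in \cite{CCG25}. Theorem~\ref{thm:harm} lowers the exponent to $0$ for fixed $p$. It does not give finiteness.

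\emph{Entropy methods.} The sums in Section~\ref{sec:entropy} are $p$-adic analogues of those attached to Weierstrass functions. Ren and Shen \cite{RS21} and Ren \cite{Re22} computed the dimensions of the natural measures in the real analytic case, using Hochman's inverse theorem \cite{Ho14}. We follow their plan of turning analytic separation into growth of entropy under convolution. We need a bound for every level set, of the kind Shmerkin proved for self-similar sets \cite{Sm19}. To get it we pass from a large level set to an invariant measure, following Furstenberg \cite{Fu70}, and finish with a translation invariance argument in the spirit of Rudolph \cite{Ru90}. The proof is given in full and invokes none of these results.

\section{Preliminaries: sections and power series}\label{sec:prelim}

Throughout, $\N=\{0,1,\dots\}$, $v_p$ is the $p$-adic valuation, and $q>1$ denotes a power of $p$. Implied constants may depend on $p$ and on the given sequence. Put $\|g\|_\infty=\sup_n|g(n)|$ and
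\[
 (\Lambda_{k,v}g)(n)=g(p^kn+v)\qquad(k,v\in\N).
\]
We allow $v\ge p^k$ here, so $S=\Lambda_{0,1}$ is the shift. For a word $w$ of $k$ digits with value $v$, read least significant digit first, put $\Lambda_w=\Lambda_{k,v}$.

\begin{proposition}[Shvets {\cite[Lemmas 5.4, 5.6, 5.7 and \S8]{Sh26}}]\label{prop:shvets}
For every diagonal $b$ there is an integer $J$ with the following property. Let $\alpha\ge1$ and let $W$ be a word of length $\alpha-1$. The sequences $\Lambda_wb\bmod p^\alpha$, where $w$ has length at least $\alpha$ and ends in $W$, generate a group of order at most $p^{J\alpha}$.
\end{proposition}

In particular the sections of a diagonal form a relatively compact set for $\|\cdot\|_\infty$. We also use the fact that the generating series of a diagonal satisfies a nonzero linear differential equation with polynomial coefficients \cite{Li88}. Equivalently, the diagonal satisfies a nonzero linear recurrence with polynomial coefficients.

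Let $\Zp\langle x\rangle$ be the ring of power series whose coefficients lie in $\Zp$ and tend to $0$. The Gauss norm $\|\psi\|$ is the largest absolute value of a coefficient, and it is multiplicative. If $\psi\ne0$, the last index at which this maximum occurs is the number of zeros of $\psi$ in the closed unit disc of $\mathbb C_p$. If $\psi'(a)\ne0$ and $a\in\Zp$, then $\psi(\Zp)$ contains a disc about $\psi(a)$.

We write $\Oc=\Zp[[T]]$ with $T=pn$. This is a compact subring of $\Zp\langle n\rangle$. It acts on bounded sequences by termwise multiplication, with $\|\psi g\|_\infty\le\|\psi\|\,\|g\|_\infty$.

\begin{lemma}\label{lem:fibres}
Let $D\in\Zp\langle x\rangle$ be nonconstant. For every large integer $b$, all $k\ge1$ and all $y\in\Zp$, the solutions $x\in\Zp$ of $D(x)\equiv y\pmod{q^{bk}}$ lie in at most $b$ classes modulo $q^k$.
\end{lemma}

\begin{proof}
Suppose that $D-D(0)$ has norm $c$ and $z$ zeros in the unit disc. If $x_0$ is a solution, then $D-D(x_0)$ also has norm $c$ and $z$ zeros $\rho_i$. Weierstrass preparation gives $|D(x)-D(x_0)|=c\prod_i|x-\rho_i|$. Once $q^{-b}\le cq^{-z}$, every solution is within $q^{-k}$ of some $\rho_i$.
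\end{proof}

\begin{lemma}\label{lem:poles}
Let $\tau$ run over a nonempty subset of $\Qp\setminus\Zp$ with finitely many points in each bounded set, and let the $e_\tau$ be nonzero integers. Then $\sum_\tau e_\tau/(x+\tau)$ is a nonconstant element of $\Zp\langle x\rangle$.
\end{lemma}

\begin{proof}
The sum converges in the Gauss norm. Take $\rho$ larger than some $|\tau_0|$ and multiply the sum by $\Pi=\prod_{|\tau|\le\rho}(x+\tau)$. The resulting power series converges on $|x|\le\rho$ and does not vanish at $-\tau_0$. So it is not a constant multiple of $\Pi$.
\end{proof}

\section{The lower bound for all diagonals}\label{sec:general}

The recurrence of a diagonal lets us recover many digits of $N$ from a few consecutive values near $N$, provided these values are not too divisible by $p$. The following proposition supplies many such $N$.

\begin{proposition}\label{prop:many}
Let $b$ be a diagonal that does not tend to $0$. There is an integer $C$ such that for every $j\ge1$ one can find $2^j$ integers $N\ge0$, pairwise incongruent modulo $p^{Cj}$, with $v_p(b(N))\le Cj$.
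\end{proposition}

Fix such a $b$ and a recurrence for it of order $r$, with coefficients of degree at most $d$, valid for all $n\ge0$. Let $\K$ be the fraction field of $\Oc$. A \emph{germ} is a sequence in $\Qp$ modulo sequences of finite support. A nonzero element of $\Oc$ has finitely many zeros in $\N$, so germs form a $\K$-vector space. The operators $\Lambda_{k,v}$ act semilinearly on it. The shift $S$ preserves linear independence, because it is injective on germs and $n\mapsto n+1$ is an automorphism of $\K$.

\subsection{Limits of sections have bounded rank}
The next proof applies a dimension count of the kind used in \cite{Li88} to integer-valued polynomials.

\begin{lemma}\label{lem:rank}
Let $N\ge2$ and $k_j\to\infty$. Consider finitely many uniform limits $f_i=\lim_j\Lambda_{k_j,v_{ij}}b$ with $0\le v_{ij}<(N-1)p^{k_j}$. Their germs span a $\K$-space of dimension at most $r+d$.
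\end{lemma}

\begin{proof}
Let $k=k_j$ be large, and put $q=p^k$, $M=Nq$ and $\mathfrak a=(p,T^N)\subset\Oc$. The operators $n^aS^i$ with $0\le a,i<M$ span a space of dimension $M^2$. It contains $(M-d)(M-r)$ independent left multiples of the recurrence operator. Hence the sequences $P(n)b(n+i)$ with $\deg P<M$ and $0\le i<M$ span a $\Qp$-space of dimension at most $(r+d)M$.

The identity $\binom{qn}i=\frac{qn}i\prod_{0<t<i}(\frac{qn}t-1)$ gives $\binom{qn}i\in T\Oc$ for $0<i<q$, and $p\binom{qn}q\in T\Oc^\times$. By Vandermonde's identity, for $0\le u,i<q$,
\[
 \binom{qn+u}i\in\binom ui+T\Oc,\qquad p\binom{qn+u}q\in T\Oc^\times .
\]
Consider the polynomials $P(n)=\bigl(p\binom nq\bigr)^a\binom ni$ with $0\le a<N$ and $0\le i<q$. They have degree less than $M$. The matrix $\bigl(\binom ui\bigr)$ is unitriangular, so filtering by powers of $T$ shows that the tuples $(P(qn+u))_{u<q}$ span $(\Oc/\mathfrak a)^q$ over $\F_p$.

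Let $\Lc_u$ be the $\Oc$-module generated by the $\Lambda_{k,u+i}b$ with $0\le i<M$. The map $h\mapsto(\Lambda_{k,u}h)_{u<q}$ sends the $\Zp$-span of the $P(n)b(n+i)$, with $P$ as above, onto $\bigoplus_u\Lc_u/\mathfrak a\Lc_u$. This span has rank at most $(r+d)Nq$. So some $u$ satisfies $\dim_{\F_p}\Lc_u/\mathfrak a\Lc_u\le C$, where $C=(r+d)N$. Call that module $\Lc^{(j)}$. It contains each $S\Lambda_{k,v_{ij}}b=\Lambda_{k,v_{ij}+q}b$. By Nakayama's lemma it is generated by $C$ of its given generators, say $y_{j1},\dots,y_{jC}$.

These generators are bounded shifts of sections. After passing to a subsequence, we may assume that $y_{jl}\to y_l$ and that the kernel of $(\Oc/\mathfrak a)^C\to\Lc^{(j)}/\mathfrak a\Lc^{(j)}$ is independent of $j$. Put $\Lc=\sum_l\Oc y_l$. Since $\Oc$ is compact, $\Lc$ contains every $Sf_i$. Each element of the kernel lifts to an exact relation among the $y_{jl}$, and so, by compactness again, to one among the $y_l$. Thus $\dim\Lc/\mathfrak a\Lc\le(r+d)N$. If $\Lc$ has rank $\rho$ over $\Oc$, then $\Lc/p\Lc$ has rank at least $\rho$ over $\F_p[[T]]$, whence $\dim\Lc/\mathfrak a\Lc\ge\rho N$. So $\rho\le r+d$.
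\end{proof}

\subsection{An invertible system of digit matrices}
Choose $e$ such that $b\bmod p^e$ has infinite support. A section with infinite support modulo $p^e$ keeps this property after some further digit, and there are finitely many sections modulo $p^e$. So there are a section $h=\Lambda_{w_0}b$ with infinite support modulo $p^e$ and a nonempty word $u$ such that $\Lambda_uh\equiv h\pmod{p^e}$. Let $k$ be the length of $u$ and put $q=p^k$.

The sequences $\Lambda_u^mh\bmod p^\alpha$ with $m\ge\alpha$ generate a $\Lambda_u$-stable group $\Gamma_\alpha$ of order at most $p^{J\alpha}$, by Proposition~\ref{prop:shvets}. Hence $\Lambda_u$ permutes $\Lambda_u^{J\alpha}\Gamma_\alpha$. It follows that $f_m=\lim_j\Lambda_u^{j!+m}h$ exists for $m\ge0$, that $f_{j!}\to f_0$, and that
\begin{equation}\label{eq:rate}
 \Lambda_u^mh\equiv f_m\pmod{p^\alpha}\qquad\text{for }m\ge(J+1)\alpha .
\end{equation}
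Every $f_m$ reduces into every $\Gamma_\alpha$, so the $\Qp$-span $E$ of the $f_m$ has dimension at most $J$. The space $\Lambda_uE$ is closed and contains $f_m$ for $m\ge1$. Therefore $\Lambda_uE=E$.

Let $\Vc_m$ be the $\K$-span of the germs of all $\Lambda_{mk,v}f$ with $f\in E$ and $v\in\N$. Apply Lemma~\ref{lem:rank} separately for each $f_i$ in a basis of $E$. This gives $\dim\Vc_m\le J(r+d)$. Since $E=\Lambda_uE$, the spaces $\Vc_m$ increase, so they stabilize at a space $\Vc$. It is nonzero, because all $f_m$ are congruent to $h$ modulo $p^e$.

The shift maps $\Vc$ into itself and so takes bases to bases. The same is true of $\Lambda_{k,0}$, because $\Lambda_{k,0}\Vc_m$ spans $\Vc_{m+1}$. Hence it is true of $\Lambda_{k,v}=\Lambda_{k,0}S^v$. Choose a column $\mathbf e$ of $s$ bounded sequences whose germs form a basis of $\Vc$. Clear denominators and multiply by a polynomial that vanishes at the finitely many exceptional indices. We obtain identities of sequences
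\begin{equation}\label{eq:system}
 \varphi\,\Lambda_{k,v}\mathbf e=A_v\mathbf e\qquad(0\le v<q),
\end{equation}
with $0\ne\varphi\in\Oc$, $A_v\in M_s(\Oc)$ and $\det A_v\ne0$.

In the same way, $\varphi_0f=Y(f)\mathbf e$ for $f\in E$, where $0\ne\varphi_0\in\Oc$, the row $Y(f)$ is linear in $f$, and all $Y(f_m)$ lie in $\Oc^s$. The closure of $\{f_m\}$ is compact and consists of sequences with infinite support. So $\|Y(f_m)\|$ is bounded below by a positive constant.

\subsection{Proof of Proposition~\ref{prop:many}}
If $\psi\in\Oc$ and $\|\psi\|\ge p^{-t}$, then $\psi$ has at most $t$ zeros in the unit disc, because its coefficient of $n^z$ is divisible by $p^z$. Translation by $v\in\N$ preserves the norm and the number of zeros. Hence
\begin{equation}\label{eq:subdisc}
 \|\psi(q^in+v)\|\ge q^{-it}p^{-t}.
\end{equation}
Iterating \eqref{eq:system} gives $\varphi_{\ell,v}\Lambda_{\ell k,v}\mathbf e=A_{\ell,v}\mathbf e$ for $0\le v<q^\ell$. Here $0\ne\varphi_{\ell,v}\in\Oc$, and $A_{\ell,v}$ is a product of $\ell$ matrices $A_{v'}(q^in+v'')$ with $i<\ell$. By \eqref{eq:subdisc}, $\|\det A_{\ell,v}\|\ge p^{-C_0\ell^2}$ for a fixed positive integer $C_0$. Put
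\[
 t=C_0\ell^2,\qquad \Yc=\{Y\in\Oc^s:\|Y\|\ge p^{-t}\},
\]
and fix $\ell$ so large that $q^\ell\ge pt+2$ and all $Y(f_m)$ lie in $\Yc$. The function $\|Y\mathbf e\|_\infty$ is continuous and positive on the compact set $\Yc$, so it has a positive minimum.

We claim that for each $Y\in\Yc$ there are two values $v<q^\ell$ for which
\begin{equation}\label{eq:branch}
 \varphi_{\ell,v}\Lambda_{\ell k,v}(Y\mathbf e)=p^c\,Y'\mathbf e,\qquad Y'\in\Yc,\qquad p^c\le q^{\ell t}p^t .
\end{equation}
Let $\xi_1,\dots,\xi_s$ be a $\Zp$-basis of the integers of the unramified extension of degree $s$, so that $|\sum\xi_iy_i|=\max|y_i|$ for $y_i\in\Qp$. The series $\psi=\sum\xi_iY_i$ has at most $t$ zeros in the unit disc and satisfies \eqref{eq:subdisc}. Each zero lies within $pq^{-\ell}$ of at most $p$ integers $v<q^\ell$. So for at least two values of $v$, the series $\psi(q^\ell n+v)=\sum c_in^i$ has no zero in $|n|\le p$. Then $|c_i|\le p^{-i}|c_0|$. This means that $Y(q^\ell n+v)=p^c\widetilde Y$ with $\widetilde Y\in\Oc^s$ and $\|\widetilde Y\|=1$, and \eqref{eq:subdisc} bounds $c$. Put $Y'=\widetilde YA_{\ell,v}$. Multiplying by the adjugate matrix shows that $\|Y'\|\ge\|\det A_{\ell,v}\|\ge p^{-t}$. This proves \eqref{eq:branch}.

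Multiplication by an element of $\Oc$ does not increase $\|\cdot\|_\infty$. Applying \eqref{eq:branch} $j$ times therefore gives, for each $m$, at least $2^j$ words $w$ of length $j\ell k$ with $\|\Lambda_wf_m\|_\infty\ge p^{-C_1j}$. The integer $C_1$ is independent of $j$ and $m$. Take $m=(J+1)(C_1j+1)$. By \eqref{eq:rate}, the sections of $b$ given by the words $w_0u^mw$ satisfy the same bound. These words are distinct and have a common length $O(j)$. In each of the corresponding residue classes, choose an $N$ at which the norm is attained. \qed

\subsection{Proof of Theorem~\ref{thm:general}}
Let $G=\sum g(n)x^n$. Write a differential equation for $G$ as $\sum_{l=0}^d(x\frac{d}{dx})^l(P_lG)=0$, where $d\ge1$, $P_d\ne0$, and the $P_l\in\Zp[x]$ have degree at most $r$. The coefficient sequence $b_l$ of $P_lG$ is a diagonal, and
\begin{equation}\label{eq:rec}
 \sum_{l=0}^db_l(N)N^l=0\qquad(N\ge0).
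\end{equation}

Suppose first that $b_d$ does not tend to $0$. Take the $2^j$ integers $N$ given by Proposition~\ref{prop:many} for $b_d$, and put $\alpha=(d+1)Cj$. The tuple $(b_l(N))_l$ takes at most $(V_\alpha(g)+1)^{r+1}$ values modulo $p^\alpha$. By \eqref{eq:rec}, those of our integers that share a tuple are roots modulo $p^\alpha$ of one polynomial of degree $d$ whose leading coefficient has valuation at most $Cj$. Each is thus within $p^{-Cj}$ of a root of that polynomial in $\mathbb C_p$, so there are at most $d$ of them. Hence $d(V_\alpha(g)+1)^{r+1}\ge2^j$. Since $V_\alpha(g)$ is nondecreasing in $\alpha$, the bound follows.

Now suppose that $b_d\to0$. Weierstrass division of $P_dG$ by $P_d$ shows that $G$ is a rational function plus a series with coefficients tending to $0$. The rational part has bounded coefficients. So $g-g_1\to0$ for a $\Qp$-valued sequence $g_1(n)=\sum_iQ_i(n)\lambda_i^n$, with polynomials $Q_i$ and $|\lambda_i|=1$. For a suitable $M$, each function $n\mapsto g_1(Mn+v)$ is a power series converging on $\Zp$. One of these is nonconstant, since $g$ is not asymptotically periodic. Its image contains a disc, which lies in the closure of the values of $g$. Hence $V_\alpha(g)\gg p^\alpha$. \qed

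\section{Level sets of \texorpdfstring{$p$}{p}-adic Weierstrass sums}\label{sec:entropy}

Let $\Sigma$ be a finite alphabet and $\Omega\subset\Sigma^{\Z}$ a nonempty closed shift-invariant set. Write $\omega_i^j=\omega_i\cdots\omega_j$. The \emph{words} and \emph{futures} of $\Omega$ are the strings $\omega_1^k$ and $\omega_1^\infty$ with $\omega\in\Omega$. Each letter $a$ carries a digit $r(a)\in\{0,\dots,q-1\}$ and a continuous function $\phi_a:\Zp\to\Zp$. For a word or future $w$ put
\[
 F(x,w)=\sum_{j\ge1}q^{j-1}\phi_{w_j}(x_{j-1}),\qquad x_0=x,\quad x_j=qx_{j-1}+r(w_j),
\]
where the sum runs over the letters of $w$. We assume:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} There is $B$ such that each string of digits is carried by at most $B$ words.
\item\label{H2} For each future $w$, the function $F(\cdot,w)-F(\cdot,w')$ is a nonconstant element of $\Zp\langle x\rangle$ for all but finitely many futures $w'$.
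\end{enumerate}

\begin{theorem}\label{thm:level}
Let $M_k$ be the maximum, over $x,c\in\Zp$, of the number of words $w$ of length $k$ with $F(x,w)\equiv c\pmod{q^k}$. Then $M_k=q^{o(k)}$.
\end{theorem}

If $w$ has length $k$, then $F(x,ww')=F(x,w)+q^kF(x_k,w')$. So $M_{k+l}\le M_kM_l$, and $k^{-1}\log_qM_k$ converges to its infimum $\delta\le1$. Suppose, for a contradiction, that $\delta>0$.

Entropy $H$ and mutual information $I$ are taken in base $q$. Let $[c]_n$ be the least nonnegative residue of $c$ modulo $q^n$. On $\Omega$ define
\[
 x_j=\sum_{i\ge0}r(\omega_{j-i})q^i,\qquad c_j=F(x_j,\omega_{j+1}^\infty),
\]
and let $\Pc_j$ be the $\sigma$-algebra generated by the letters up to $\omega_j$. Then
\begin{equation}\label{eq:cocycle}
 c_0=F(x_0,\omega_1^j)+q^jc_j\qquad(j\ge0).
\end{equation}
The residue $[c_j]_n$ is $\Pc_{j+n}$-measurable. By continuity it depends on finitely many letters.

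\subsection{An invariant measure}

\begin{lemma}\label{lem:measure}
There is a shift-invariant probability measure on $\Omega$ for which
\[
 \delta_\ell:=H(\omega_1\mid\Pc_0,[c_0]_\ell)\ge\delta\qquad(\ell\ge1).
\]
\end{lemma}

\begin{proof}
Choose $\omega_1^k$ uniformly from a level set $\{w:F(x,w)\equiv c\pmod{q^k}\}$ of size $M_k$, and extend each word to a point of $\Omega$. Average the first $k$ shifts of the resulting measure. Any weak limit as $k\to\infty$ is invariant; fix one.

Given $\ell$, take $m$ so large that every $\phi_a\bmod q^\ell$ is constant on classes modulo $q^m$. For $m\le j\le k-\ell$ we then have $c_j\equiv q^{-j}(c-F(x,\omega_1^j))\pmod{q^\ell}$ on the level set, so $\omega_1^j$ determines $[c_j]_\ell$. Therefore
\[
 \delta k\le\sum_{j=0}^{k-1}H(\omega_{j+1}\mid\omega_1^j)
 \le\sum_{j=0}^{k-1}H(\omega_{j+1}\mid\omega_{j-m+1}^j,[c_j]_\ell)+O(m+\ell).
\]
Conditional entropy of these finite variables is concave and continuous in the measure. The limit measure thus satisfies $H(\omega_1\mid\omega_{1-m}^0,[c_0]_\ell)\ge\delta$. Let $m\to\infty$.
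\end{proof}

We use this measure from now on. By \eqref{eq:cocycle} and the chain rule,
\begin{equation}\label{eq:fibre}
 H(\omega_1^n\mid\Pc_0,[c_0]_n)=\delta_1+\dots+\delta_n .
\end{equation}
The left side is at most $\log_qM_n$, and the $\delta_i$ decrease, so $\delta_i\downarrow\delta$. Put $h=H(\omega_1\mid\Pc_0)$, $\sigma_i=h-\delta_i$ and $\sigma=h-\delta$. Subtracting \eqref{eq:fibre} from $nh$ gives
\begin{equation}\label{eq:value}
 H([c_0]_n\mid\Pc_0)=\sigma_1+\dots+\sigma_n,\qquad\sigma_i\uparrow\sigma .
\end{equation}

We also need two facts about the conditional law given $\Pc_0$. Under this random law, let $\mathsf h_\ell$ be the entropy of $[c_0]_\ell$, and let $\mathsf f_\ell$ be the entropy of $\omega_1^\ell$ given $[c_0]_\ell$. We have $\mathsf f_\ell\le\log_qM_\ell$ and $\E\mathsf f_\ell\ge\delta\ell$, so $\mathsf f_\ell/\ell\to\delta$ in $L^1$. By \ref{H1}, $\mathsf h_\ell+\mathsf f_\ell\le\ell+\log_qB$. This gives the first fact,
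\begin{equation}\label{eq:deficit}
 \E\bigl(\mathsf h_\ell-(1-\delta)\ell\bigr)^+=o(\ell).
\end{equation}
The second is that the conditional law of the future almost surely has no atoms. Indeed, an atom of mass $a$ forces $\mathsf f_\ell\le1+(1-a)\log_qM_\ell$ for all $\ell$.

\subsection{Distant letters leave a digit uncertain}

\begin{lemma}\label{lem:distant}
There is $\eta>0$ such that for every $L\ge1$ some $n\ge L$ satisfies
\[
 H\bigl([c_0]_{n+1}\mid\Pc_0,[c_0]_n,\omega_{n-L+1}^{n+L}\bigr)\ge\eta .
\]
\end{lemma}

\begin{proof}
Given $\Pc_k$, draw a second future $\tilde\omega_{k+1}^\infty$ with the same conditional law as $\omega_{k+1}^\infty$ and independently of it. Let $\tilde c_0$ be the resulting value of $c_0$. Then
\[
 c_0-\tilde c_0=q^kD(x_k),\qquad D=F(\cdot,\omega_{k+1}^\infty)-F(\cdot,\tilde\omega_{k+1}^\infty).
\]
There are no atoms, so by \ref{H2} the function $D$ is almost surely a nonconstant power series. Its law does not depend on $k$. Fix $b$ such that the conclusion of Lemma~\ref{lem:fibres} holds for $D$ and $b$ with probability at least $1-\delta/2$.

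Put $N=(b+1)k$ and $\xi=\omega_1^k$. Let $\Gc$ be generated by $\Pc_0$ and $[c_0]_k$, so that $\Gc$ and $\xi$ together generate $\Pc_k$. Consider the two observations
\[
 \Xi=(\omega_{k+1}^N,[c_0]_N),\qquad\tilde\Xi=(\tilde\omega_{k+1}^N,[\tilde c_0]_N).
\]
Together they determine the function $D\bmod q^{bk}$ and its value at $x_k$. The residue $[x_k]_k$ lists the digits of $\xi$. So with probability at least $1-\delta/2$ the observations leave at most $bB$ possibilities for $\xi$, and $H(\xi\mid\Xi,\tilde\Xi)\le\delta k/2+O(1)$. On the other hand, $H(\xi\mid\Gc)\ge\delta k$ by \eqref{eq:fibre}. The observations are independent and identically distributed given $\Pc_k$, whence
\[
 2I(\xi;\Xi\mid\Gc)\ge I(\xi;\Xi,\tilde\Xi\mid\Gc)\ge\delta k/2-O(1).
\]
The letters in $\Xi$ account for little of this information, since stationarity gives
\[
 I(\xi;\omega_{k+1}^N\mid\Gc)\le H(\omega_{k+1}^N)-H(\omega_{k+1}^N\mid\Pc_k)=H(\omega_1^{bk})-bkh=o(k).
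\]
Consequently
\[
 \sum_{n=k}^{N-1}H\bigl([c_0]_{n+1}\mid\Pc_0,[c_0]_n,\omega_{k+1}^N\bigr)
 =H([c_0]_N\mid\Gc,\omega_{k+1}^N)\ge\delta k/4-o(k).
\]
There are $bk$ terms, each at most $1$. For large $k$, some term with $k+L\le n\le N-L$ is at least $\eta=\delta/(5b)$. Conditioning on fewer letters can only increase it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:level}}
Fix $\ell>2/\delta$, and let $m$ be large. For $n\ge m$ put $j=n-m$ and $y=[c_j]_m$. Define two variables in $\Z/q^\ell\Z$ by
\[
 X=\frac{c_j-y}{q^m},\qquad\theta=\frac{F(x_0,\omega_1^j)+q^jy-[c_0]_n}{q^n}.
\]
By \eqref{eq:cocycle}, $\theta+X$ is the block of $\ell$ digits of $c_0$ that follows $[c_0]_n$. Let $\Bc\subset\Pc_n$ be generated by $\Pc_j$ and $y$. Both $\theta$ and $[c_0]_n$ are $\Bc$-measurable. By \eqref{eq:value},
\begin{equation}\label{eq:XB}
 \ell\sigma_m\le H(X\mid\Bc)=H(\theta+X\mid\Bc)\le\ell\sigma .
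\end{equation}

Choose $L>m$ so large that $y$ and $X$ are functions of $\omega_{n-L+1}^{n+L}$ and
\[
 H(X\mid\omega_{n-L+1}^j,y)\le H(X\mid\Bc)+1/m .
\]
Martingale convergence allows this, and by stationarity the choice is independent of $n$. Now take $n$ from Lemma~\ref{lem:distant}. Let $\Cc\subset\Bc$ be generated by $\Pc_0$, $[c_0]_n$, $\omega_{n-L+1}^j$ and $y$. By \eqref{eq:value}, $H(\theta+X\mid\Cc)\le\ell\sigma$. Hence
\begin{equation}\label{eq:close}
 H(X\mid\Cc)-H(X\mid\Bc)\le1/m,\qquad
 H(\theta+X\mid\Cc)-H(\theta+X\mid\Bc)\le\ell(\sigma-\sigma_m).
\end{equation}

Let $\mu$ be the law of $X$ given $\Bc$. Let $\mu'$ and $\mu''$ be the laws of $X$ and $\theta+X$ given $\Cc$. Write $\approx$ when the total variation distance tends to $0$ in probability as $m\to\infty$, and write $\theta+\mu$ for a translate. Pinsker's inequality and \eqref{eq:close} give $\mu\approx\mu'$ and $\theta+\mu\approx\mu''$. So $\theta+\mu'\approx\mu''$. Let $\theta'$ be a copy of $\theta$ drawn independently given $\Cc$. Then also $\theta'+\mu'\approx\mu''$, and therefore
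\begin{equation}\label{eq:invariant}
 (\theta-\theta')+\mu\approx\mu .
\end{equation}

The conditioning in Lemma~\ref{lem:distant} determines both $\Cc$ and $X$. Thus $H(\theta\bmod q\mid\Cc)\ge\eta$. By Fano's inequality, $\theta\not\equiv\theta'\pmod q$ with probability at least some $\eta'>0$ that depends only on $\eta$ and $q$. An element of $\Z/q^\ell\Z$ that is nonzero modulo $q$ generates a subgroup of order at least $q^{\ell-1}$, so a law invariant under it has entropy at least $\ell-1$. By compactness, a law that is close enough to being invariant has entropy at least $\ell-2$. For large $m$, \eqref{eq:invariant} now gives
\begin{equation}\label{eq:large}
 \E\bigl(H(\mu)-(1-\delta)\ell\bigr)^+\ge\tfrac12\eta'(\delta\ell-2).
\end{equation}

We bound the same quantity from above. Given $\Pc_n$, the variable $X$ is a translate of $[c_n]_\ell$. The entropy $\mathsf h'$ of its conditional law is therefore distributed like $\mathsf h_\ell$. By concavity, $H(\mu)-\E(\mathsf h'\mid\Bc)$ is nonnegative. By \eqref{eq:value} and \eqref{eq:XB}, its mean is at most $\sum_{i\le\ell}(\sigma-\sigma_i)$. Jensen's inequality and \eqref{eq:deficit} yield
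\[
 \E\bigl(H(\mu)-(1-\delta)\ell\bigr)^+\le\sum_{i\le\ell}(\sigma-\sigma_i)+\E\bigl(\mathsf h_\ell-(1-\delta)\ell\bigr)^+=o(\ell),
\]
uniformly in $m$. For large $\ell$ this contradicts \eqref{eq:large}. \qed

\section{Harmonic sums}\label{sec:harm}

We prove Theorem~\ref{thm:harm}. Choose $q$ such that $b_a=(q-1)a$ is an integer for every $a\in A$. Then $1\le b_a<q$ and $a+b_a=qa$. Put
\[
 H_a(N)=\sum_{0\le m<N}\frac1{a+m},\qquad
 h_a(N)=\sum_{\substack{0\le m<N\\ a+m\notin q\Zp}}\frac1{a+m}.
\]
The sequence $qh_a$ consists of the partial sums of a continuous function $\Zp\to\Zp$, so it extends continuously to $\Zp$. For $0\le r\le q$, separating the multiples of $q$ gives
\begin{equation}\label{eq:Hstep}
 H_a(qn+r)=h_a(qn+r)+q^{-1}H_a(n+\mathbf 1_{r>b_a}).
\end{equation}

Let the letters be the pairs $(r,\epsilon)$ with digit $0\le r<q$ and carry vector $\epsilon\in\{0,1\}^A$. Let $\Omega$ consist of the sequences $(r_j,\epsilon_j)_{j\in\Z}$ in which $\epsilon_{j-1,a}=1$ exactly when $r_j+\epsilon_{j,a}>b_a$. A word is determined by its digits and its last carry vector, so \ref{H1} holds with $B=2^{\#A}$. Define
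\[
 \phi_{(r,\epsilon)}(x)=q\sum_{a\in A}e_ah_a(qx+r+\epsilon_a).
\]
With $v_j=\sum_{i=1}^jr_iq^{j-i}$, this gives $F(x,w)=\sum_j\sum_ae_aq^jh_a(q^jx+v_j+\epsilon_{j,a})$.

To check \ref{H2}, take futures $w$ and $w'$. For $x\in\N$, and hence for $x\in\Zp$, the difference $F(x,w)-F(x,w')$ is the sum of the terms
\[
 \frac{\pm e_a}{x+\tau},\qquad\tau=\frac{a+m}{q^j}.
\]
Here $j\ge1$, $a\in A$, and $m$ runs over the integers with $a+m\notin q\Zp$ in the half-open interval between $v_j+\epsilon_{j,a}$ and $v_j'+\epsilon_{j,a}'$. Since $q^{j-1}<|\tau|\le q^j$, the number $\tau$ determines $j$, and then $a$ and $m$. By Lemma~\ref{lem:poles} the difference is nonconstant if there is at least one term. An interval of length two contains an admissible $m$. So if there are no terms, then $v_j'-v_j\in\{-2,\dots,2\}$ for every $j$. For a given $w$ this leaves at most $5B$ futures $w'$.

An integer $n<q^k$ defines a word $w$ of length $k$ with $v_k=n$ and $\epsilon_k=0$. Iterating \eqref{eq:Hstep} gives
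\[
 q^k\Hc(n)=F(0,w)+\sum_ae_aH_a(\epsilon_{0,a}).
\]
The last sum takes at most $B$ values. Hence at most $BM_k$ integers $n<q^k$ satisfy $\Hc(n)\in c+\Zp$, and Theorem~\ref{thm:level} completes the proof. \qed

\section{The exact exponent for hypergeometric sequences}\label{sec:hyp}

Let $g$ be as in \eqref{eq:hyp}, with values in $\Zp$. Choose $q$ such that $(q-1)a_i\in\Z$ for all $p$-integral $a_i$. Let $\Log:\Qp^\times\to\Zp$ be the $p$-adic logarithm with $\Log p=0$. Let $\wt(n)$ be the number of nonzero digits of $n$ in base $q$.

\subsection{A normal form and the degenerate cases}\label{subsec:normal}
A \emph{unit term} is a sequence $U(n)=u^n\prod_i\prod_{0\le j<n}(1+j/\tau_i)^{m_i}$ with $u\in\Zp^\times$, $\tau_i\in\Qp\setminus\Zp$ and $m_i\in\Z$. Put $M=2(p-1)$. Then
\begin{equation}\label{eq:unit}
 U(n+p^t)\equiv U(n)U(p^t),\qquad U(p^t)^M\equiv1\pmod{p^{t+1}}.
\end{equation}
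The first congruence holds because $U(n+1)/U(n)$ has period $p^t$ modulo $p^{t+1}$. For the second, let $|\tau|=p^h$. The numbers $1+j/\tau$ with $j<p^t$ form a group modulo $p^{h+t}$, so their product has square $1$. In particular, $\Log U\bmod p^t$ has period $p^t$.

Move each $p$-integral parameter into $(0,1]$ by an integer, and write $(a)_n=a^n\prod_{j<n}(1+j/a)$ for the other parameters. We obtain
\begin{equation}\label{eq:normal}
 g=R\,U f,\qquad f(n)=p^{\rho n}\prod_{a\in A}(a)_n^{e_a}.
\end{equation}
Here $U$ is a unit term, $\rho\in\Z$, the set $A\subset(0,1]$ consists of $p$-integral rationals, and $e_a\ne0$. The zeros and poles of the rational function $R$ are $p$-integral rationals outside $\N$. The set $A$ is empty exactly when the $p$-integral parameters cancel.

Counting multiples of powers of $p$ gives $v_p((a)_n)=n/(p-1)+O(\log(n+2))$ for $a\in A$. So $v_p(f(n))$ and $v_p(g(n))$ both equal $\gamma n+O(\log(n+2))$ for one constant $\gamma$, and $\gamma\ge0$.

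If $\gamma>0$, then $g\bmod p^\alpha$ is supported on some interval $[0,C\alpha)$. The sections with $p^k\ge C\alpha$ are supported at $0$ and take $O(\alpha)$ values. There are $O(\alpha)$ other sections. Hence $\kappa(g)=0$.

If $\gamma=0$ and $A=\emptyset$, then $g=RU$, and $R$ is a polynomial because $g$ is bounded. By \eqref{eq:unit}, $g\bmod p^\alpha$ has period $Mp^{\alpha+C}$ for a fixed $C$. For $k\ge\alpha+C$, the power $p^k$ takes at most $M$ values modulo this period. Thus $K_\alpha(g)=O(p^\alpha)$. The polynomial $\sum_{j<n}j^m$ has coefficients of absolute value $O(m+1)$, so expanding the logarithms shows that $\Log U$ is a power series converging on $\Zp$. Hence $g$ is a convergent power series on each class modulo a suitable integer. Either all these series are constant, and $g$ is periodic with $\kappa(g)=0$, or $V_\alpha(g)\gg p^\alpha$ and $\kappa(g)=1$.

\emph{From now on $\gamma=0$ and $A\ne\emptyset$.}

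\subsection{Valuations and windows}
Directly from \eqref{eq:hyp},
\begin{equation}\label{eq:product}
 \frac{g(q^kn+v)}{g(v)}=\frac{g(q^kn)}{g(0)}\,P_{k,v}(n),\qquad
 P_{k,v}(n)=\prod_i\prod_{0\le j<v}\Bigl(1+\frac{q^kn}{a_i+j}\Bigr)^{e_i}.
\end{equation}
Write $P^f_{k,v}$ for the corresponding product for $f$. In the formula $(a)_{qn}=q^{qn}\prod_{r<q}((a+r)/q)_n$ with $a\in A$, the only $p$-integral parameter on the right is $a$ itself. Since $\gamma=0$, it follows that
\begin{equation}\label{eq:W}
 f(qn)=W(n)f(n)\quad\text{for a unit term }W.
\end{equation}
For all large $k$ and all $n$ we therefore have
\begin{equation}\label{eq:gf}
 v_p(g(q^kn))=v_p(g(0))+v_p(f(n)).
\end{equation}

\begin{lemma}\label{lem:val}
If $t\ge1$ and $w<q^{t-1}$, then $v_p(f(w+q^tw'))=v_p(f(w))+v_p(f(w'))$. Moreover $0\le v_p(f(n))\le C\wt(n)$ for a constant $C$, and $1<s(f)<2$.
\end{lemma}

\begin{proof}
For $a\in A$ and $j<w$, the integer $(q-1)(a+j)$ lies strictly between $0$ and $q^t$. So $P^f_{t,w}$ takes unit values, and \eqref{eq:product} and \eqref{eq:W} give the first claim. Thus $v_p(f(n))$ is the sum of its values on the maximal blocks of nonzero digits of $n$. A block of $j$ digits contributes $O(j)$. No block contributes a negative amount, since repeating it would contradict the lower bound implied by \eqref{eq:gf}.

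We get $\sum_{n<q^t}|f(n)|^s\ge(1+p^{-Cs})^t$, so $Z_f(s)$ diverges for some $s>1$. The ratio $f(n+1)/f(n)$ has a zero or pole in $\Zp$, so some block contributes at least $1$. Surround it by two zeros, and let $l$ be the total length. Then $\sum_{n<q^{lt}}|f(n)|^s\le(q^l-1+p^{-s})^t$, so $Z_f(s)$ converges for some $s<2$.
\end{proof}

Call two nowhere vanishing sequences \emph{$t$-equivalent} if their ratio takes its values in $1+q^t\Zp$. Put $E_{k,v}(n)=g(q^kn+v)/g(v)$ for $0\le v<q^k$.

\begin{lemma}\label{lem:window}
Let $t\ge1$ and $0\le w<q^t$. The sequences $E_{k,v}$ with $k\ge t$ and $\lfloor v/q^{k-t}\rfloor=w$ lie in $O(1)$ classes of $t$-equivalence, uniformly in $t$ and $w$.
\end{lemma}

\begin{proof}
Use \eqref{eq:product}. If $k\ge t+k_0$ for a suitable constant $k_0$, then by \eqref{eq:unit}, \eqref{eq:normal} and \eqref{eq:W} the first factor is $t$-equivalent to $\zeta^nf(q^tn)$, where $\zeta^M\equiv1\pmod{q^t}$. There are $O(1)$ such $\zeta$ modulo $q^t$, and only $k_0$ other values of $k$.

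In $P_{k,v}$ we may discard the factors with $a_i+j\notin q^{k-t}\Zp$. By the choice of $q$, the remaining factors are $(1+q^tn/\tau)^{e_i}$, where $a_i$ is $p$-integral and
\begin{equation}\label{eq:tau}
 \tau\in a_i+\Z,\qquad q^{t-k}a_i\le\tau<q^{t-k}(a_i+v).
\end{equation}
The endpoints of this real interval are within $O(1)$ of $0$ and $w$. This leaves $O(1)$ possibilities.
\end{proof}

Taking $t=1$, we see that there are finitely many \emph{profiles} $n\mapsto v_p(E_{k,v}(n))$. Choose one pair $(k',v')$ for each profile, and let $g^*(n)\le1$ be the maximum of $|g(q^{k'}n+v')|$ over these pairs. Then, for an integer $C_1\ge0$,
\begin{equation}\label{eq:star}
 |g(q^kn+v)|\le p^{C_1}|g(v)|\,g^*(n)\qquad(0\le v<q^k).
\end{equation}
The series $\sum_n(n+1)^{1-s}g^*(n)^s$ converges for $s>s(g)$. By Lemma~\ref{lem:val}, all of this applies to $f$ as well.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
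We have $\limsup_\alpha\alpha^{-1}\log_pK_\alpha(g)\le\max(1,s(g))\le s(f)$.
\end{proposition}

\begin{proof}
Let $s>\max(1,s(g))$. Up to a bounded factor, it suffices to count the sections $g(q^kn+v)$. Group them by $c=v_p(g(v))$. If $c\ge\alpha+C_1$, the section vanishes modulo $p^\alpha$ by \eqref{eq:star}. Otherwise let $t\ge1$ be least with $q^tp^c\ge p^{\alpha+C_1}$.

For $k\ge t$, the section modulo $p^\alpha$ is determined by the unit part of $g(v)$ modulo $q^t$ and the $t$-equivalence class of $E_{k,v}$. By \eqref{eq:star}, the window $w=\lfloor v/q^{k-t}\rfloor$ satisfies $g^*(w)\ge p^{-c-C_1}$. The convergence of the series for $g^*$ leaves $O(q^{t(s-1)}p^{cs})$ such windows. By Lemma~\ref{lem:window} we get $O((q^tp^c)^s)=O(p^{s\alpha})$ sections. For each $k<t$, the convergence of $Z_g(s)$ leaves $O(q^{k(s-1)}p^{cs})$ values of $v$, and these also add up to $O(p^{s\alpha})$. Summing over $c$ gives $K_\alpha(g)=O(\alpha p^{s\alpha})$.

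For the second inequality, cover $\N$ by the maximal classes $v+q^k\Zp$, with $0\le v<q^k$, that contain no zero or pole of $R$. There are $O(1)$ of them for each $k$, and $|R|$ is constant on each. Hence $|g(q^kn+v)|\ll f^*(n)$ on such a class, by \eqref{eq:star} for $f$. If $k\ge1$, then $v$ is congruent modulo $q^{k-1}$ to one of finitely many rationals outside $\N$, so $v+1\gg q^k$. For $s>s(f)>1$ we obtain
\[
 Z_g(s)\ll\sum_kq^{k(1-s)}\sum_n(n+1)^{1-s}f^*(n)^s<\infty.\qedhere
\]
\end{proof}

\subsection{Many units from few nonzero digits}
By \eqref{eq:unit} and \eqref{eq:W}, the limit
\[
 \lambda(n)=\lim_{k\to\infty}\Log f(q^kn)=\Log f(n)+\sum_{k\ge0}\Log W(q^kn)
\]
exists, and the last sum is $p$-adically continuous in $n$. From \eqref{eq:normal} and \eqref{eq:product} we get, as $k\to\infty$,
\begin{equation}\label{eq:additive}
 \Log g(q^kn)\to\Log g(0)+\lambda(n),\qquad\lambda(n+q^kn')\to\lambda(n)+\lambda(n').
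\end{equation}

\begin{lemma}\label{lem:units}
Let $\varepsilon>0$. For all large $t$, the numbers $\lambda(y)$ with $\wt(y)\le\varepsilon t$ occupy at least $q^{(1-\varepsilon)t}$ classes modulo $q^t$.
\end{lemma}

\begin{proof}
Let $Y_c=\{\lambda(y)\bmod q^t:\wt(y)\le c\}$. By \eqref{eq:additive}, $Y_c+Y_{c'}\subset Y_{c+c'}$. We first show that a difference set $Y_c-Y_c$ is large. For $x\in\N$ put
\[
 \Phi(x)=\lambda(q^2x+1)-\lambda(x)-\lambda(1)=\lim_k\Log P^f_{k+2,q^k}(x)=\sum_\tau e_\tau\Log(1+x/\tau).
\]
Here $\tau$ runs over the union of the sets $\{(a+j)/q^{k+2}:a\in A,\ 0\le j<q^k\}$, and $e_\tau=e_a$. These sets increase with $k$. All their points satisfy $|\tau|>1$, and the points added at step $k\ge1$ satisfy $|\tau|>q^{k+1}$. So $\Phi\in\Zp\langle x\rangle$, and $\Phi'$ is nonconstant by Lemma~\ref{lem:poles}. Choose $u_0\in\N$ with $\Phi''(u_0)\ne0$. The values of $d(u)=\Phi'(u)-\Phi'(u_0)$ on $\Zp$ then cover some $q^h\Zp$.

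Fix $L\ge1$ and a finite set $\mathcal D\subset\N$ such that $d(\mathcal D)$ is a set of representatives for $q^h\Zp/q^{h+L}\Zp$. Fix $b_0>h$ such that $q^{b_0}$ exceeds $u_0$ and all elements of $\mathcal D$. If $b\ge b_0$, every $z\in q^{b+h}\Zp$ has an expansion $\sum_{i\ge0}d(u^{(i)})q^{b+iL}$ with $u^{(i)}\in\mathcal D$. Keep the terms with $iL<b$, and collect equal digits as in Yao's method for addition chains \cite{Ya76}. This gives integers $x_u$ divisible by $q^b$, with $\sum_u\wt(x_u)\le b/L+1$, such that
\[
 z\equiv\sum_{u\in\mathcal D}d(u)x_u
 \equiv\sum_{u\in\mathcal D}\bigl(\Phi(u+x_u)-\Phi(u)-\Phi(u_0+x_u)+\Phi(u_0)\bigr)\pmod{q^{2b}}.
\]
The right side is a signed sum of values of $\lambda$ whose arguments have total weight at most $4b/L+O_L(1)$. Start with $b=b_0$, and repeat for the remainder with $2b-h$ in place of $b$, until $b+h\ge t$. The values of $b$ used add up to at most $2t+O(\log t)$. So for large $t$ and $c=9t/L$, the set $Y_c-Y_c$ contains all multiples of $q^{b_0+h}$.

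Take integers $K>2/\varepsilon$ and $L>9\cdot2^K/\varepsilon$. Since $1\le\#Y_{c'}\le q^t$ for all $c'$, one of the sets $Y=Y_{2^ic}$ with $0\le i<K$ satisfies $\#(Y+Y)\le q^{t/K}\#Y$. Ruzsa's triangle inequality \cite[Lemma~2.6]{TV06} gives $\#Y\cdot\#(Y-Y)\le(\#(Y+Y))^2$. Hence
\[
 \#Y\ge q^{-2t/K}\#(Y-Y)\ge q^{t-2t/K-b_0-h}\ge q^{(1-\varepsilon)t}
\]
for large $t$. Finally, $2^ic\le\varepsilon t$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $\liminf_\alpha\alpha^{-1}\log_pK_\alpha(g)\ge s(f)$.
\end{proposition}

\begin{proof}
Fix $1<s<s(f)$ and a small $\varepsilon>0$. For $t\ge1$ and $c\ge0$ put
\[
 \mathcal W(t,c)=\{w<q^{t-1}:v_p(f(w))=c\},\qquad\mathcal N(t,c)=q^t\,\#\mathcal W(t,c).
\]
Some pair satisfies $\mathcal N(t_0,c_0)\ge(q^{t_0}p^{c_0})^s$. Otherwise $Z_f(s')\ll\sum_{t,c}(q^tp^c)^{-s'}\mathcal N(t,c)$ would converge for every $s'>s$. By Lemma~\ref{lem:val}, $\mathcal N$ is supermultiplicative, so the same inequality holds for all multiples $(t,c)$ of $(t_0,c_0)$. Given a large $\alpha$, take the largest multiple with
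\[
 q^tp^{c+C\varepsilon t}\le p^{(1-\varepsilon)\alpha},
\]
where $C$ is the constant of Lemma~\ref{lem:val}. Then $\mathcal N(t,c)\ge p^{(s-O(\varepsilon))\alpha}$.

By Lemma~\ref{lem:units}, choose at least $q^{(1-\varepsilon)t}$ integers $y$ with $\wt(y)\le\varepsilon t$ and with distinct values $\lambda(y)\bmod q^t$. For such a $y$ and $w\in\mathcal W(t,c)$, put
\[
 v=q^{k_1}(y+q^{k_2}w),\qquad k=k_1+k_2+t .
\]
Let $\Hc$ be the sum \eqref{eq:H} attached to \eqref{eq:normal}. If we take first $k_2$ and then $k_1$ large, all pairs $(w,y)$ satisfy
\begin{align}
 v_p(g(v))&\le v_p(g(0))+c+C\varepsilon t,\label{eq:i}\\
 \Log g(v)&\equiv\Log g(0)+\lambda(y)+\lambda(w)\pmod{q^t},\label{eq:ii}\\
 P_{k,v}\in1+T\Oc,\qquad P_{k,v}'(0)&\equiv q^t\Hc(w)\pmod{q^t}.\label{eq:iii}
\end{align}
The first two statements follow from \eqref{eq:gf}, Lemma~\ref{lem:val} and \eqref{eq:additive}. For the third, the endpoints in \eqref{eq:tau} are arbitrarily close to $0$ and $w$, and exceed them when $a_i$ is an integer. So $\tau$ runs over $(a_i+\Z)\cap(0,w]$. Since $w<q^{t-1}$, each $q^t/\tau$ lies in $p\Zp$. The discarded factors contribute multiples of $q^t$ to the derivative, and this proves \eqref{eq:iii}.

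Suppose that $(w,y)$ and $(w',y')$ give the same section modulo $p^\alpha$. Put
\[
 \psi=g(v)P_{k,v}-g(v')P_{k,v'}\in\Oc .
\]
By \eqref{eq:product} and \eqref{eq:gf}, $v_p(\psi(n))\ge\alpha-O(\log\alpha)$ for $0\le n<\alpha$. Modulo $p^\alpha$, the series $\psi$ agrees with a polynomial $\psi_0$ of degree less than $\alpha$. Newton's formula
\[
 \psi_0'(0)=\sum_{1\le m<\alpha}\frac{(-1)^{m-1}}m\bigl((S-1)^m\psi_0\bigr)(0)
\]
gives $v_p(\psi'(0))\ge\alpha-O(\log\alpha)$ as well. By \eqref{eq:i} and the choice of $(t,c)$, both $\psi(0)$ and $\psi'(0)$ are divisible by $q^tg(v)$. Therefore
\[
 g(v')/g(v)\equiv1,\qquad P_{k,v}'(0)\equiv P_{k,v'}'(0)\pmod{q^t}.
\]
By \eqref{eq:iii}, the second congruence says that $\Hc(w')\in\Hc(w)+\Zp$. Theorem~\ref{thm:harm} leaves $O(q^{\varepsilon t})$ choices for $w'$. For each of them, the first congruence and \eqref{eq:ii} determine $y'$. Hence $K_\alpha(g)\gg q^{-2\varepsilon t}\mathcal N(t,c)\ge p^{(s-O(\varepsilon))\alpha}$.
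\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}
Section~\ref{subsec:normal} proves (a) and (b). In case (c), Propositions~\ref{prop:upper} and~\ref{prop:lower} and Lemma~\ref{lem:val} give
\begin{equation}\label{eq:final}
 \kappa(g)=s(g)=s(f)\in(1,2).
\end{equation}
Take $y$ as in Lemma~\ref{lem:units} and $k$ large. The values $g(q^ky)$ have valuation at most $C\varepsilon t+O(1)$, and their logarithms occupy at least $q^{(1-\varepsilon)t}$ classes modulo $q^t$. This gives $V_\alpha(g)=p^{\alpha-o(\alpha)}$.

It remains to show that $p^{\kappa(g)}$ is algebraic. For each profile $\pi$ and digit $r<q$ there is a profile $\pi_r$ with $\pi(qn+r)=\pi(r)+\pi_r(n)$. Let $\mathbf M(y)$ be the finite matrix with entries
\[
 \mathbf M(y)_{\pi,\pi'}=\sum_{r:\,\pi_r=\pi'}y^{\pi(r)} .
\]
Then $\sum_{n<q^t}|g(n)/g(0)|^s$ is the sum of the row of $\mathbf M(p^{-s})^t$ indexed by the profile of $E_{0,0}$. Every profile is accessible from this one, so the exponential growth rate is the spectral radius $\varrho(s)$, and $\varrho(s)\le q$. For $s>1$, the series $Z_g(s)$ converges if $\varrho(s)<q^{s-1}$ and diverges if $\varrho(s)>q^{s-1}$. By continuity, equality holds at $s=s(g)$. By the Perron--Frobenius theorem, $\det(q^{s-1}I-\mathbf M(p^{-s}))$ vanishes there. This determinant is a Laurent polynomial in $p^s$ with rational coefficients, and it is nonzero for $s>2$. \qed

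\section{The Catalan numbers}\label{sec:catalan}

\begin{proof}[Proof of Corollary~\ref{cor:catalan}]
We have $C(n)=4^n(\frac12)_n/(2)_n$. In \eqref{eq:normal} this gives $f(n)=2^n/n!$ for $p=2$, and $f(n)=4^{-n}\binom{2n}n$ for odd $p$. So case (c) of Theorem~\ref{thm:hyp} applies at every prime. By \eqref{eq:final}, $\beta_p=p^{s(f)}$.

For $p=2$, the valuation of $f(n)$ is the number of binary ones of $n$. Hence $\sum_{n<2^t}|f(n)|^s=(1+2^{-s})^t$. The critical equation is $\beta/2=1+1/\beta$, whose positive root is $1+\sqrt3$. No positive integer power of $1+\sqrt3$ is rational, so $\log_2(1+\sqrt3)$ is irrational. It is then transcendental by the Gelfond--Schneider theorem.

For odd $p$, Kummer's theorem says that $v_p(f(n))$ is the number of carries in the addition $n+n$. Index rows and columns by the incoming and outgoing carry, and put $\beta=p^s$. The transfer matrix is
\[
 \frac12\begin{pmatrix}p+1&(p-1)/\beta\\p-1&(p+1)/\beta\end{pmatrix},
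\]
with trace $\frac12(p+1)(1+1/\beta)$ and determinant $p/\beta$. The condition that $\beta/p$ be an eigenvalue is the stated cubic. The spectral radius equals $\beta/p$ at $\beta=\beta_p$ and is smaller than $\beta/p$ for $\beta>\beta_p$. So $\beta_p$ is the largest real root.

Finally let $p=2$ and $\alpha\ge3$. Theorem~\ref{thm:hyp} shows that $V_\alpha(C)/2^\alpha$ does not decay exponentially. To see that it tends to $0$, write $C(m-1)=\binom{2m}m/(4m-2)$. This has valuation $c$ exactly when $m$ has $c+1$ binary ones. The odd part of $m!$ is $\prod_{j\ge0}\Pi(\lfloor m/2^j\rfloor)$, where $\Pi(N)$ is the product of the odd positive integers up to $N$. Modulo $2^\alpha$, the function $\Pi$ has period $2^\alpha$, and $\Pi(0)=1$. So inserting a zero into a run of at least $\alpha$ zeros of $m$ does not change $C(m-1)\bmod2^\alpha$. The terms of valuation $c$ therefore give at most $(\alpha+1)^{c+1}$ residues. For every $1\le c\le\alpha$ we obtain
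\[
 V_\alpha(C)/2^\alpha\le2^{-c}+c(\alpha+1)^c\,2^{-\alpha}.
\]
Let $\alpha\to\infty$ and then $c\to\infty$.
\end{proof}

Numerically, $\beta_2\approx2.73$ and $\beta_3\approx6.27$. Small precisions do not yet show these limits. The last successive ratios for the Catalan series in \cite[Table~2]{Sh26} are $309/136\approx2.27$ and $629/113\approx5.57$.

\section{Open questions}

\begin{enumerate}[label=\arabic*.]
\item \emph{Recurrences of higher order.} Does $\kappa(g)$ exist for every diagonal? For the Motzkin and Ap\'ery numbers, the scalar product \eqref{eq:product} must be replaced by a product of matrices, to which Theorem~\ref{thm:level} does not apply.
\item \emph{The smallest exponent.} Does Theorem~\ref{thm:general} hold with every $c<1$? It does for hypergeometric sequences, and linear recurrence sequences show that no $c>1$ is possible in general.
\item \emph{Error terms.} The compactness argument in Section~\ref{sec:entropy} gives no rate. Is $M_k$ bounded by a power of $k$ in the setting of Section~\ref{sec:harm}? This would replace $X^{\varepsilon}$ in Theorem~\ref{thm:harm} by a power of $\log X$.
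\end{enumerate}

\end{document}
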